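# Sublogarithmic Approximations for Delivery by Mobile Agents of Any Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the delivery of messages between source-target pairs of an undirected graph by mobile agents that carry up to $\kappa$ messages at a time and may leave messages at intermediate nodes. Let $n$ be the number of nodes that are sources or targets. With one agent this is the preemptive dial-a-ride problem. Its best known approximation ratio is $O(\log n)$, from an algorithm of 1998. For minimizing the completion time of many agents, the best known ratio is $O(\log^3 n)$.

We give deterministic polynomial-time $O(\log n/\log\log n)$-approximations for both problems, and for minimizing the total energy of agents with arbitrary consumption rates. All three hold for every capacity. They follow from one structural theorem, which organizes any delivery into six rounds of short, independent trips. We also show that $\Theta(\log n/\log\log n)$ is the exact worst-case gap between the optimum for one agent and its two standard lower bounds.

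## 1 Introduction

A large capacity helps an agent only if it finds many messages that go the same way. Handovers create such opportunities: messages from nearby sources can be collected in one place, moved together, and separated again near their targets. Choosing these places is difficult even for a single agent, which hands a message over to itself by putting it down and returning later.

Bärtschi et al. [3] introduced WeightedDelivery, in which agents consume energy at different rates. Their approximation algorithm and its successors concern unit capacity. For general capacity, the benchmark is the $O(\log n)$-approximation of Charikar and Raghavachari [6] for one agent, which routes all messages through a random tree. We improve on this ratio for any number of agents with any rates, and also when the objective is time instead of energy.

**Our Model.** We are given a connected undirected graph $G$ with edge lengths $l_e$ and shortest-path distance $d$. Agent $a_j$, $1\le j\le k$, starts at node $p_j$ and has weight $w_j$. Message $i$, $1\le i\le m$, must be moved from its source $s_i$ to its target $t_i$. We write $d_i=d(s_i,t_i)$ and assume $d_i>0$. An agent holds at most $\kappa$ messages at a time. It may drop a message at any node, where any agent can pick it up later.

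We consider two objectives.

- In **WeightedDelivery**, agent $a_j$ pays $w_j$ per unit of distance, and we minimize the total energy.
- In **MakespanDelivery**, all agents move simultaneously at unit speed and may wait. We minimize the time at which all messages have arrived.

Our results also hold if the agents must return to their starting nodes.

Sources and targets are called *terminals*. Let $n$ be the number of distinct terminals, or $16$ if there are fewer. Logarithms are to base 2. Throughout,

$$\lambda=\left\lceil \frac{8\log n}{\log\log n}\right\rceil,\qquad L=(\log n)^{1/8},\qquad\text{so that } L^\lambda\ge n .$$

The *flow bound* of a set $M$ of messages is $F(M)=\sum_{i\in M}d_i/\kappa$. An agent that delivers $M$ alone travels at least $F(M)$. It also travels at least the length of a shortest tree connecting its starting node to the terminals of $M$, the *Steiner bound*.

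**Our Contribution.** We use the division of the problem into collaboration, planning and coordination proposed in [3].

Section 2 treats *Collaboration*, the choice of handover points, and contains the main theorem. If the terminals are connected by a tree of length $W$, then six rounds of trips with total length $O((\log n)^{3/4}W+\lambda F)$ deliver all messages. Each trip is short, and the trips of a round do not depend on each other.

Section 3 treats *Planning* for one agent. We obtain an $O(\log n/\log\log n)$-approximation for preemptive dial-a-ride, and show that no better ratio can be proved against the Steiner and flow bounds. This is a statement about those two bounds, not a computational hardness result.

Section 4 treats *Coordination*. We assign agents to messages, once according to their weights and once under a deadline.

Section 5 combines these parts into $O(\log n/\log\log n)$-approximations for WeightedDelivery and MakespanDelivery. The latter improves the previous ratio $O(\log^3 n)$. In all our schedules a message makes at most five intermediate stops.

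**Related Work.** For $\kappa=1$, Bärtschi et al. [3] approximate WeightedDelivery within $4\max w_i/w_j$. Bilò et al. [4] give a polylogarithmic ratio that is independent of the weights. Erlebach, Luo and Zhang [9] obtain a constant ratio for the closely related problem of minimizing the total travel time of drones with different speeds.

The $O(\log n)$ ratio for one agent combines [6] with the tree embedding of [11]; see [20] for a recent account. Gupta et al. [15] achieve $O(\log^2 n)$ with one intermediate stop per message. Gørtz [13] shows hardness of $\Omega(\log^{1/4-\varepsilon}n)$ unless NP has zero-error quasi-polynomial algorithms. Gørtz, Nagarajan and Ravi [14] give the randomized $O(\log^3 n)$-approximation for the makespan, also with one intermediate stop. In these bounds $n$ counts all nodes of the metric. From [14] we take the strategy of covering the terminals by rooted trees and dividing a single-agent solution with short rides among the agents.

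Light spanners have been used for network design with one cable type [18]. Those of Chechik and Wulff-Nilsen [7] have stretch $O(\lambda)$ and length $O(n^{1/\lambda}W)$. They do not directly give a schedule, because an agent can fill a load only after its messages have arrived. Long paths that use the same edges in conflicting orders may therefore force many passes over the network. Our construction needs only six rounds. It borrows from the analysis of light spanners [5, 7] the idea of charging dense regions to a shrinking potential. We also use ball growing [2], tour partitioning [16], and a variant of the known constant-factor results for dial-a-ride on a line [6, 17].

## 2 Collaboration

In this section we decide where messages are handed over, without yet assigning agents.

A *trip* is a closed walk with stops at terminals. Along it some messages are picked up, each once, and dropped later, with at most $\kappa$ on board at any time. A *round* is a set of trips, no two of which carry the same message. Its trips can thus be made in any order or in parallel. A *plan* is a sequence of rounds that brings every message from its source to its target.

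### 2.1 Moving Messages in One Round

**Lemma 1.** *Suppose $\mu$ messages lie on a walk of length at most $\rho$ and must all go to one terminal within distance $\rho$ of the walk. One round of trips of length $O(\rho)$ achieves this with total length $O(\rho+\rho\mu/\kappa)$. The same holds in the opposite direction.*

*Proof.* Use $\lceil\mu/\kappa\rceil$ trips. Each follows the walk, goes to the terminal and returns. Reverse the trips for the opposite direction. ∎

The next lemma lets messages with very different travel distances share one line.

**Lemma 2.** *Suppose some terminals have coordinates in an interval of length $\Lambda$, and the distance between any two is at most the difference of their coordinates. Each message $i$ must move between two of them whose coordinates differ by $\delta_i\le\rho$. One round of trips of length $O(\rho)$ achieves this with total length $O(\Lambda+\sum_i\delta_i/\kappa)$.*

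*Proof.* By symmetry it suffices to treat messages that move to the right. View them as half-open intervals. Repeatedly remove an inclusion-minimal subfamily that has the same union as all remaining intervals. Call these subfamilies *layers*, and let $Y_1\supseteq Y_2\supseteq\cdots$ be their unions. Then $\sum_j|Y_j|\le\sum_i\delta_i$.

Number the intervals of each layer from left to right. By minimality, the odd ones are pairwise disjoint, and so are the even ones. For $g\ge0$, form one batch from the odd intervals of layers $g\kappa+1,\dots,(g+1)\kappa$, and another from the even ones. Each batch covers every point at most $\kappa$ times and lies in $Y_{g\kappa+1}$. Since the unions are nested,

$$\sum_{g\ge0}|Y_{g\kappa+1}|\le |Y_1|+\frac1\kappa\sum_j|Y_j|\le\Lambda+\frac1\kappa\sum_i\delta_i .$$

Cut each component of $Y_{g\kappa+1}$, say of length $y$, into $\lceil y/\rho\rceil$ windows of length at most $\rho$. For each batch and window, one trip sweeps to the right, carries the messages that start in the window, and returns. It has length at most $2\min\{y,2\rho\}$. The trips of one batch in this component therefore have total length at most $8y$. ∎

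### 2.2 Covering and Shrinking

We first recall the ball-growing argument of [2].

**Lemma 3.** *Let $H$ be a multigraph with at most $n$ vertices. In polynomial time we can find rooted trees in $H$ of depth at most $\lambda$, called clusters, such that every edge has both ends in some cluster. Each cluster has a nonempty subset of vertices, its core, and is at most $L$ times as large as its core. The cores are pairwise disjoint.*

*Proof.* Pick a vertex, and let $B_r$ be the ball of $r$ hops around it in the remaining graph. Since $L^\lambda\ge n$, some $r<\lambda$ satisfies $|B_{r+1}|\le L|B_r|$. Take a breadth-first tree on $B_{r+1}$ as a cluster with core $B_r$. Delete $B_r$ and repeat. Every deleted edge has both ends in $B_{r+1}$. ∎

The following lemma says that the part of a connected set near a few centers can be removed at little cost, however many branches leave it.

**Lemma 4.** *Let $U$ be a connected node set in an unweighted graph, let $\emptyset\ne X\subseteq U$, and let $\ell\ge1$ be an integer. Let $Z$ consist of the nodes of $U$ within distance $\ell$ of $X$. In polynomial time we can find a connected set $U'$ with*

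$$|U'|\le|U|-|Z|+5\ell|X|$$

*such that every node of $U$ is within distance $2\ell$ of $U'$.*

*Proof.* Form an auxiliary graph whose vertices are the centers $x\in X$ and the components $K$ of $U\setminus Z$. Join two centers if their distance is at most $2\ell+1$. Join $K$ to $x$ if some node of $K$ is within distance $\ell+1$ of $x$.

Map each node of $Z$ to a nearest center, and each other node of $U$ to its component. This map is onto, and adjacent nodes have equal or adjacent images. Hence the auxiliary graph is connected. Take a spanning tree of it, rooted at a center.

Put into $U'$ all centers and all components that are not leaves of this tree. Each such component has a center as a child, so there are fewer than $|X|$ of them. The tree edges among the chosen objects thus number less than $2|X|$. Realize each by a shortest path, which has at most $2\ell$ inner nodes.

Now let $K$ be a leaf with parent $x$, and let $v\in K$ be within distance $\ell+1$ of $x$.

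- If $|K|\le\ell$, discard $K$. Its nodes are within distance $2\ell$ of $x$.
- Otherwise, take a spanning tree of $K$ rooted at $v$ and delete a leaf $\ell$ times. The deleted nodes are within distance $\ell$ of the rest. Add the rest to $U'$, together with the at most $\ell$ inner nodes of a shortest path from $v$ to $x$.

Either way, $K$ contributes at most $|K|$ nodes. So $U'$ is connected and has at most $|U|-|Z|+|X|+4\ell|X|$ nodes. Finally, the nodes of $Z$ are within distance $\ell$ of $X\subseteq U'$. ∎

### 2.3 Upper Bound with Six Rounds

**Theorem 5.** *Let $M$ be a set of messages whose terminals are connected by a tree of length $W$. Let $F=F(M)$ and $D=\max_{i\in M}d_i$. In polynomial time we can compute a plan of six rounds with total length*

$$O\big((\log n)^{3/4}\,W+\lambda F\big)$$

*in which every trip has length $O(\lambda D)$.*

The messages are grouped by distance into $O(\log n)$ scales, and we cannot afford to pay $W$ for each scale. Instead, many scales share one *skeleton*. Where a scale connects each part of the skeleton to few other parts, a few bridges suffice. Where it connects a part to many others, we use Lemma 3, and Lemma 4 shows that the skeleton can then be shortened. To limit the number of skeletons, we replace one only when the saving is large.

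*Proof.* **Rounding.** At the loss of a factor 2, assume that the given tree is a minimum spanning tree of the terminals under $d$. Scale lengths so that $W=n^2$.

Messages with $d_i\le1$ go directly to their targets in round 1, sharing trips if they have the same source and target. There are at most $n^2$ such pairs, so this costs $O(W+F)$.

For the other messages, build an unweighted graph $\Gamma$ by joining every two terminals $u,v$ with a new path of $\lceil d(u,v)\rceil$ edges. Write $\operatorname{dist}$ for distance in $\Gamma$. Between terminals $\operatorname{dist}=\lceil d\rceil$, so it suffices to bound lengths in $\Gamma$. Trips will stop only at terminals. The spanning tree becomes a tree $U_0$ in $\Gamma$ with at most $2W$ nodes.

The *scale* of message $i$ is the power of two $R$ with $R/2<\operatorname{dist}(s_i,t_i)\le R$. Then $2\le R\le2W$ and $R\le4d_i$. There are at most $J=\lceil\log 2W\rceil=O(\log n)$ scales. Let $F_R$ be the flow bound of the messages of scale $R$.

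Split the scales into $b=\lceil\log 43\lambda\rceil$ classes according to $\log R \bmod b$. Consecutive scales of a class differ by a factor of at least $43\lambda$. We treat each class separately, in increasing order of scale.

**Phases.** The scales of a class are grouped into consecutive *phases*. A phase with first scale $R_0$ has a *skeleton* $U$: a connected node set of $\Gamma$ with $|U|\le2W$ that comes within distance $R_0$ of every terminal. The first phase uses $U_0$. Each message belongs to one phase, so we may construct six rounds for each phase and take their unions.

Fix a phase. Let $\tau(0),\tau(1),\dots$ be an Euler tour around a spanning tree of $U$. It has fewer than $4W$ steps. For an integer $r\ge2$, cut its positions into consecutive *$r$-blocks* of $r$ positions each, the last of which may be incomplete. We will use the following bound.

> $(*)$ For every $Z\subseteq U$, at most $4|Z|/r$ complete $r$-blocks stay inside $Z$.

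Indeed, each such block makes at least $r/2$ steps inside $Z$. The set $Z$ spans at most $|Z|$ tree edges, and each is traversed twice.

**Rounds 1 and 6.** Cut an Euler tour of $U_0$ into $O(W/R_0)$ segments of at most $R_0$ steps, and assign each terminal to one segment that visits it. Give all terminals $v$ of a segment the same position $\pi(v)$ on $\tau$, chosen so that

$$\operatorname{dist}(v,\tau(\pi(v)))\le2R_0 .$$

We say that $v$ lies in the blocks containing $\pi(v)$.

In every $R_0$-block that has a terminal, choose one as its *hub*. Let $h(v)$ be the hub of the block of $v$, so $\operatorname{dist}(v,h(v))\le5R_0$. Round 1 moves each message of the phase from $s_i$ to $h(s_i)$. Round 6 moves it from $h(t_i)$ to $t_i$. Apply Lemma 1 to each segment. With $F'$ denoting the flow bound of the phase, both rounds cost $O(W+F')$.

Give the hub of the $a$-th $R_0$-block the coordinate $6R_0a$. Hubs of blocks $a\ne a'$ have distance at most $(|a-a'|+5)R_0\le6R_0|a-a'|$. So the hubs form a line of length $O(W)$ in the sense of Lemma 2.

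Now fix a scale $R$ of the phase. Call $R$-blocks *short* and $\lambda R$-blocks *long*. Both are unions of $R_0$-blocks. Each message of scale $R$ satisfies

$$\operatorname{dist}\big(\tau(\pi(s_i)),\tau(\pi(t_i))\big)\le5R,\qquad \operatorname{dist}\big(h(s_i),h(t_i)\big)\le11R. \tag{1}$$

A long block $P'$ is a *partner* of a long block $P$ if some message of scale $R$ has its source in $P$ and its target in $P'$. Call $P$ *busy* if it has more than $840$ partners, and *quiet* otherwise. A message is busy or quiet according to the block of its source.

**Quiet messages.** For each quiet $P$ and each partner $P'$, select one message $i^*$ from $P$ to $P'$. Use the pair $h(s_{i^*}),h(t_{i^*})$ as a *bridge*. Every message $i$ of scale $R$ from $P$ to $P'$ moves

- from $h(s_i)$ to $h(s_{i^*})$ in round 2,
- across the bridge in round 3,
- from $h(t_{i^*})$ to $h(t_i)$ in round 5.

There are $O(W/(\lambda R)+1)$ bridges, each of length at most $11R$. By Lemma 1, round 3 costs

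$$O(W/\lambda+R+F_R). \tag{2}$$

**Busy messages.** Put $\rho=7\lambda R$ and $\ell=3\rho=21\lambda R$. For each busy $P$, let $x_P$ be the first node of $\tau$ in $P$. By (1), $P$ and all its partners stay within distance $2\lambda R+5R\le\rho$ of $x_P$. At least $840$ partners are complete. By $(*)$, the ball of radius $\rho$ around $x_P$ therefore contains at least $210\lambda R=10\ell$ nodes of $U$.

Let $X$ be a maximal set of nodes $x_P$ with pairwise distances greater than $2\rho$. Let $Z_R$ consist of the nodes of $U$ within distance $\ell$ of $X$, with $Z_R=\emptyset$ if no block is busy. The balls of radius $\rho$ around the nodes of $X$ are disjoint, so

$$|Z_R|\ge10\ell|X|. \tag{3}$$

By maximality, every $x_P$ is within distance $2\rho$ of $X$. Hence all busy blocks and their partners stay inside $Z_R$.

Form a multigraph $H$ whose edges are the busy messages and whose vertices are the short blocks containing their terminals. It has at most $n$ vertices. By $(*)$ and (3), it also has $O(|Z_R|/R)$ vertices. Choose one hub in each of these blocks as its *portal*. By (1), portals of adjacent blocks have distance $O(R)$.

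Apply Lemma 3 to $H$, and assign each busy message to a cluster containing both its ends. The message moves

- from $h(s_i)$ to the portal of its source block in round 2,
- to the portal of the cluster's root in round 3,
- to the portal of its target block in round 4,
- to $h(t_i)$ in round 5.

Consider a cluster with $\nu$ vertices and $\mu$ messages. Cut its Euler tour into at most $2\nu/\lambda+1$ pieces of at most $\lambda$ edges. Each piece has length $O(\min\{\lambda,\nu\}R)$ and lies within that distance of the root. By Lemma 1, rounds 3 and 4 cost $O(\nu R+\lambda R\mu/\kappa)$ for this cluster. The clusters have $O(L|Z_R|/R)$ vertices in total, so together they cost

$$O(L|Z_R|+\lambda F_R). \tag{4}$$

**Rounds 2 and 5.** In these rounds, a message of scale $R$ moves between two hubs of one long block. Their coordinates differ by at most $6\lambda R=O(\lambda d_i)$. For each of the two rounds, apply Lemma 2 once to the messages of *all* scales of the phase. This costs $O(W+\lambda F')$.

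**Ending a phase.** After scale $R$, we end the phase if $|Z_R|\ge W/\sqrt J$, and otherwise keep the skeleton for the next scale. When the phase ends, Lemma 4 and (3) give a connected set $U'$ with

$$|U'|\le|U|-|Z_R|/2 .$$

Every terminal is within distance $R_0+2\ell\le43\lambda R$ of $U'$, which is at most the next scale of the class. So $U'$ is a valid skeleton for the next phase.

**Total length.** The skeleton of a class starts with at most $2W$ nodes. Hence the sets $Z_R$ that end a phase have total size at most $4W$, and the class has at most $4\sqrt J+1$ phases. The other sets $Z_R$ of the class have total size at most $J\cdot W/\sqrt J$.

Summing over all classes, rounds 1, 2, 5 and 6 cost $O(b\sqrt J\,W+\lambda F)$. The terms (4) sum to $O(bL\sqrt J\,W+\lambda F)$. The terms (2) sum to $O(JW/\lambda+W+F)$. Since

$$bL\sqrt J=O\big((\log n)^{5/8}\log\log n\big)\qquad\text{and}\qquad J/\lambda=O(\log\log n),$$

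the total is as claimed. Every trip has length $O(\lambda D)$, because $R\le4D$ for every scale that has a message. The graph $\Gamma$ has polynomial size, and all steps take polynomial time. ∎

## 3 Planning

We now let one agent execute a plan. Because the trips of a round are independent, it can make them in the order in which it passes them.

**Theorem 6.** *Suppose a tree of length $W$ connects an agent to the terminals of a set $M$ of messages. In polynomial time we can find a closed route of length $O(\lambda(W+F(M)))$ on which the agent delivers $M$. In particular, preemptive dial-a-ride has a deterministic $O(\log n/\log\log n)$-approximation for every capacity.*

*Proof.* For each round of Theorem 5, the agent walks once around the tree. It makes each trip of the round when it first reaches the trip's start. This adds $12W$ to the length of the plan.

For the approximation ratio, use a minimum spanning tree of the terminals and the starting node. Its length is at most twice the Steiner bound. ∎

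The factor $\lambda$ is necessary. The proof uses graphs of large girth, as does the lower bound for uncapacitated agents in [14].

**Theorem 7.** *For all large $n$ there is a single-agent instance whose optimum is $\Omega(\log n/\log\log n)$ times the sum of its Steiner and flow bounds.*

*Proof.* Let $g=\lfloor\log n/(2\log\log n)\rfloor$. A random graph on $n$ nodes with edge probability $(\log n)/n$ has about $(n\log n)/2$ edges. In expectation it has at most $(\log n)^g\le\sqrt n$ cycles of length at most $g$. Delete one edge from each such cycle [8], and connect the components by further edges without creating cycles. We obtain a connected graph with $m\ge gn$ edges and girth greater than $g$.

Use unit lengths, one message between the ends of each edge, and $\kappa=\lceil m/n\rceil$. Both lower bounds are at most $n$.

If the agent traverses at least half of the edges, it travels at least $gn/2$. Otherwise, at least $m/2$ messages avoid their own edge, and each of them is carried a distance of at least $g$. The agent then travels at least $gm/(2\kappa)\ge gn/4$. ∎

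## 4 Coordination

With several agents we must decide who works on which messages. The two objectives call for different assignments.

### 4.1 Agents with Different Weights

We combine two known primal-dual algorithms. The first is the Steiner forest algorithm of [1, 12], with the pruning rule that [12] uses for prize-collecting trees. Call a node set *active* if it separates some source from its target. Write $\partial S$ for the set of edges leaving $S$.

**Lemma 8.** *In polynomial time we can find a forest in $G$ that connects each source to its target, and values $y_S\ge0$ on active sets, with the following properties.*

1. *Every edge $e$ satisfies $\sum_{S:\,e\in\partial S}y_S\le l_e$.*
2. *Each set with $y_S>0$ belongs to exactly one tree $T$ of the forest, and separates a message whose terminals lie in $T$.*
3. *Each tree satisfies $l(T)\le2\sum_{S\text{ belongs to }T}y_S$.*

*Proof.* Start with singleton sets, called *moats*, and raise $y_S$ at unit rate for all current active moats. When inequality 1 becomes tight for an edge between two current moats, add that edge to the forest and merge them. Stop when no current moat is active. The moats that ever appear form a laminar family, and each is spanned by a subtree of the forest.

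Then prune. While some inactive moat $Y$ of this family has exactly one forest edge leaving it, delete that edge and mark $Y$.

For a moat $S$, let $S^\circ$ be $S$ without its marked proper subsets. We claim that $S^\circ$ stays connected in the forest, or becomes empty. A deletion for $Y$ can affect an edge inside $S$ only if $Y\subsetneq S$. In that case no simple path between two nodes outside $Y$ enters $Y$, because only one edge leaves $Y$. This proves the claim.

Marked moats are inactive and end up with no leaving edges. Therefore $S^\circ$ contains every terminal of $S$ whose mate is outside $S$. It also contains the inner end of every surviving edge of $\partial S$. If $S$ is the smallest moat containing both $s_i$ and $t_i$, then both lie in $S^\circ$, so they remain connected. Let each active moat $S$ belong to the tree containing $S^\circ$. This gives property 2.

For property 3, fix a tree $T$ and a moment of the growth process, and contract the current moats. The edges of $T$ between moats, if there are any, form a tree. For each moat in this tree, all surviving edges that leave it lie in $T$. Hence the inactive moats in it have degree at least 2, and the active ones belong to $T$. The degrees of the active moats thus sum to at most twice their number. All edges of $T$ are tight, so integrating over time gives property 3. ∎

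The second algorithm is due to Rathinam, Ravi, Bae and Sundar [19]. Its input is a set of targets and a set of vehicles, each with a depot and its own symmetric metric travel costs, which are monotone in the vehicle index. It finds tours from the depots that together visit all targets, at no more than twice the minimum total cost. The costs $w_j\cdot d$, sorted by weight, satisfy these conditions.

**Lemma 9.** *In polynomial time we can partition the messages into sets $M_1,\dots,M_k$ and find trees of lengths $W_j$ connecting $p_j$ to the terminals of $M_j$, such that*

$$\sum_j w_j\big(W_j+F(M_j)\big)\le48\,\mathrm{OPT},$$

*where $\mathrm{OPT}$ is the optimal energy.*

*Proof.* Apply Lemma 8. For each tree $T$ containing messages, let $F_T$ be their flow bound. Attach to $T$ a new leaf by an edge of length $l(T)+F_T$. Run the algorithm of [19] with these leaves as targets.

To bound the cost of the best tours, fix an optimal schedule. The edges it traverses form connected components $K$. Let $l(K)$ be the total distance traveled in $K$, and $w(K)$ the least weight of an agent moving in $K$. Then $\sum_Kw(K)l(K)\le\mathrm{OPT}$.

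Message $i$ travels within one component $K_i$. Let $\omega_T$ be the minimum of $w(K_i)$ over the messages in $T$. Applying the flow bound in each component gives

$$\sum_T\omega_TF_T\le\mathrm{OPT}.$$

A set $S$ belonging to $T$ separates some message $i$ of $T$. So $\partial S$ contains an edge of $K_i$, and $w(K_i)\ge\omega_T$. By properties 3 and 1,

$$\sum_T\omega_T\,l(T)\le2\sum_Kw(K)\sum_{e\in K}\ \sum_{S:\,e\in\partial S}y_S\le2\,\mathrm{OPT}.$$

Give each $T$ to a component $K_i$ attaining $\omega_T$. The lightest agent of each component can traverse that component, its trees and their new edges twice. These tours visit all targets and cost at most

$$2\Big(\mathrm{OPT}+\sum_T\omega_T\big(2l(T)+F_T\big)\Big)\le12\,\mathrm{OPT}.$$

The computed tours thus have lengths $\theta_j$ with $\sum_jw_j\theta_j\le24\,\mathrm{OPT}$. Give the messages of each $T$ to an agent that visits its leaf. The tour of $a_j$ traverses the corresponding new edges, so $l(T)+F_T$ sums to at most $\theta_j$ over its trees. The tour and these trees connect $p_j$ to all terminals of $M_j$. Hence $W_j+F(M_j)\le2\theta_j$. ∎

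### 4.2 Agents under a Deadline

We use the rooted tree cover algorithm of Even et al. [10]. Given terminals and roots $p_1,\dots,p_k$ in a metric, it finds one tree at each root so that the trees cover the terminals. The longest tree is within a factor $4+\varepsilon$ of the best possible, and we use the bound 5.

**Lemma 10.** *Given $B\ge\max_id_i$, in polynomial time we can either conclude that the optimal makespan exceeds $B$, or partition the messages into sets $M_c$ with the following data. Each $M_c$ has a tree $T_c$ in the metric $d$ connecting its terminals, and a list of $q_c$ agents, its crew, such that:*

1. *each agent is listed at most twice in total;*
2. *$l(T_c)=O(Lq_cB)$ and $F(M_c)\le q_cB$;*
3. *every edge of $T_c$ has length $O(B)$, and every crew member starts within distance $O(\lambda B)$ of every node of $T_c$.*

*Proof.* Suppose a schedule of makespan at most $B$ exists. Its routes cover the terminals, so [10] finds rooted trees of length at most $5B$. Give each terminal a *home*, an agent whose tree contains it. There are at most $n$ homes.

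Form a multigraph on the homes with one edge per message. Adjacent homes start within distance $11B$ of each other. Apply Lemma 3, and assign each message to a cluster $c$ containing both its ends. This defines $M_c$.

Let $A_c$ be the core of cluster $c$. Join the trees of the cluster's homes by linking their roots along the cluster's edges, and let $T_c$ be a spanning tree of the result. Then $l(T_c)\le16LB|A_c|$, its edges have length at most $11B$, and its nodes are within distance $O(\lambda B)$ of each other.

The crew consists of $A_c$ and $\lfloor F(M_c)/B\rfloor$ *helpers*. Each helper must start within distance $2B$ of a source in $M_c$, and each agent may be a helper only once. Finding helpers is a bipartite assignment problem, and we show that it is feasible.

Let $x_{ij}$ be the distance over which $a_j$ carries message $i$ in the assumed schedule. Then

$$\sum_jx_{ij}\ge d_i,\qquad \sum_ix_{ij}\le\kappa B .$$

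If $x_{ij}>0$, then $d(p_j,s_i)\le2B$, because the agent and the message meet by time $B$. So $z_{jc}=\sum_{i\in M_c}x_{ij}/(\kappa B)$ is a fractional assignment that uses each agent at most once and gives cluster $c$ at least $F(M_c)/B$ helpers. By integrality of flows, an integral assignment exists and can be computed.

The cores are disjoint and nonempty, so properties 1–3 follow. If either the tree cover or the assignment fails, no schedule of makespan at most $B$ exists. ∎

## 5 Approximation Algorithms

We combine the assignments of Section 4 with the plans of Section 2.

**Theorem 11.** *WeightedDelivery has a deterministic polynomial-time $O(\log n/\log\log n)$-approximation for any number of agents, any weights and any capacity.*

*Proof.* Compute the partition of Lemma 9, and let $a_j$ deliver $M_j$ by Theorem 6. The energy is

$$O(\lambda)\sum_jw_j\big(W_j+F(M_j)\big)=O(\lambda)\,\mathrm{OPT}. \qquad ∎$$

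The makespan bound uses the remaining features of Theorem 5: the number of rounds is constant, the trips are short, and the coefficient of $W$ is small enough to absorb another factor $L$.

**Theorem 12.** *MakespanDelivery has a deterministic polynomial-time $O(\log n/\log\log n)$-approximation for any number of agents and any capacity.*

*Proof.* Start with $B=\max_id_i$, a lower bound on the optimum, and double $B$ until Lemma 10 succeeds. Then $B$ is at most twice the optimal makespan.

Apply Theorem 5 to each $M_c$. Every trip has length $O(\lambda B)$. The total length for $M_c$ is

$$O\big((\log n)^{3/4}\cdot Lq_cB+\lambda q_cB\big)=O(\lambda q_cB),$$

since $(\log n)^{7/8}=O(\lambda)$.

Fix one of the six rounds. Insert its trips for $M_c$ into an Euler tour of $T_c$. The resulting walk has length $O(\lambda q_cB)$ and consists of trips and tree edges, each of length $O(\lambda B)$. We can therefore cut it into at most $q_c$ parts of length $O(\lambda B)$ without cutting a trip.

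Give one part to each crew member. The agent travels to the start of its part, executes it and returns to its starting node. By property 3 of Lemma 10, this takes time $O(\lambda B)$. Each agent receives at most two parts, and the trips of a round are independent. So all crews finish the round within time $O(\lambda B)$.

Running the six rounds one after another delivers all messages and returns all agents within time $O(\lambda B)$. ∎

## References

1. A. Agrawal, P. Klein, R. Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.*, 1995.
2. B. Awerbuch, D. Peleg. Sparse partitions. *FOCS*, 1990.
3. A. Bärtschi, J. Chalopin, S. Das, Y. Disser, D. Graf, J. Hackfeld, P. Penna. Energy-efficient delivery by heterogeneous mobile agents. *STACS*, 2017. arXiv:1610.02361.
4. D. Bilò, L. Gualà, S. Leucci, G. Proietti, M. Rossi. New approximation algorithms for the heterogeneous weighted delivery problem. *SIROCCO*, 2021.
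5. G. Borradaile, H. Le, C. Wulff-Nilsen. Minor-free graphs have light spanners. *FOCS*, 2017.
6. M. Charikar, B. Raghavachari. The finite capacity dial-a-ride problem. *FOCS*, 1998.
7. S. Chechik, C. Wulff-Nilsen. Near-optimal light spanners. *ACM Trans. Algorithms*, 2018.
8. P. Erdős. Graph theory and probability. *Canad. J. Math.*, 1959.
9. T. Erlebach, K. Luo, W. Zhang. Minimizing total travel time for collaborative package delivery with heterogeneous drones. *ESA*, 2026.
10. G. Even, N. Garg, J. Könemann, R. Ravi, A. Sinha. Min-max tree covers of graphs. *Oper. Res. Lett.*, 2004.
11. J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *J. Comput. Syst. Sci.*, 2004.
12. M. X. Goemans, D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.
13. I. L. Gørtz. Hardness of preemptive finite capacity dial-a-ride. *APPROX*, 2006.
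14. I. L. Gørtz, V. Nagarajan, R. Ravi. Minimum makespan multi-vehicle dial-a-ride. *ACM Trans. Algorithms*, 2015. arXiv:1102.5450.
15. A. Gupta, M. Hajiaghayi, V. Nagarajan, R. Ravi. Dial a ride from $k$-forest. *ACM Trans. Algorithms*, 2010.
16. M. Haimovich, A. H. G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. *Math. Oper. Res.*, 1985.
17. S. O. Krumke, J. Rambau, S. Weider. An approximation algorithm for the non-preemptive capacitated dial-a-ride problem. ZIB report, 2000.
18. Y. Mansour, D. Peleg. An approximation algorithm for minimum-cost network design. Technical report, Weizmann Institute, 1994.
19. S. Rathinam, R. Ravi, J. Bae, K. Sundar. Primal-dual 2-approximation algorithm for the monotonic multiple depot heterogeneous traveling salesman problem. *SWAT*, 2020.
20. J. Zhao, M. Xiao. Improved approximations for dial-a-ride problems. arXiv:2601.21652, 2026.
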